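\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Ginv}{\mathscr{G}_{inv}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Holonomy at Infinity and Cocycle Superrigidity]{Holonomy at Infinity and H\"older Continuous Cocycle Superrigidity for Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Jiang proved a H\"older analogue of Popa's cocycle superrigidity theorem for subshifts with specification over groups of sub-exponential divergence. We give a short, self-contained proof of their theorem in full generality. It rests on a single holonomy, the limit of $c(g,x)^{-1}c(g,y)$ as $g$ tends to infinity in the whole group. It needs specification for only one group element, and it does not use mixing. The same method shows that the full shifts of a finitely generated infinite group are H\"older cocycle superrigid exactly when each of its exponential Floyd boundaries is a point. This holds for all one-ended amenable groups and fails for hyperbolic surface groups.
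\end{abstract}
\maketitle

\section{Introduction}

Popa's cocycle superrigidity theorem \cite{Popa1,Popa2} says that, for many groups $G$, the measurable cocycles of a Bernoulli shift of $G$ are cohomologous to homomorphisms. The target may be any group in $\mathscr U_{fin}$, that is, any Polish group that embeds as a closed group of unitaries in a finite von Neumann algebra. For continuous cocycles with discrete targets, Chung and Jiang \cite{CJ1} obtained the same conclusion for full shifts of non-torsion groups with one end, and Cohen \cite{Cohen} extended it to all groups with one end.

For targets that are not discrete, the usual regularity assumption is H\"older continuity, as in the work of Katok and Spatzier on higher rank abelian actions \cite{KS} and of Schmidt on $\Z^d$-shifts \cite{Schmidt}. Let $\Ginv\supseteq\mathscr U_{fin}$ be the class of Polish groups with a compatible bi-invariant metric. As in \cite{CJ2}, let $\cG_H$ be the class of finitely generated infinite groups $G$ such that, for all finite $A$ and all $H\in\Ginv$, each H\"older continuous cocycle $G\times A^G\to H$ is cohomologous to a homomorphism through a H\"older continuous transfer map. Our main purpose is to give a simpler proof of the following theorem, whose terms are recalled in Sections \ref{s:prelim} and \ref{s:cocycles}.

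\begin{thm}[Chung--Jiang {\cite[Theorem 1.1]{CJ2}}]\label{t:main}
Consider a subshift $X\subseteq A^G$, where $A$ is finite and $G$ is infinite and finitely generated. Suppose that
\begin{enumerate}
\item $G$ is one-ended and has sub-exponential divergence;
\item $G$ contains an (SDT) element;
\item $X$ is topologically mixing, and $\Delta_X$ has strong $a$-specification for each (SDT) element $a$.
\end{enumerate}
Let $H\in\Ginv$ and let $c:G\times X\to H$ be a H\"older continuous cocycle. Then there are a homomorphism $\phi:G\to H$ and a continuous map $b:X\to H$ such that
\begin{equation}\label{e:goal}
c(g,x)=b(gx)\phi(g)b(x)^{-1}\qquad(g\in G,\ x\in X).
\end{equation}
If $G$ contains an undistorted element, then $b$ may be taken H\"older continuous.
\end{thm}

The proof in \cite{CJ2} goes one direction at a time.\footnote{Numbered references to \cite{CJ2}, \cite{Cohen} and \cite{Lev} follow the arXiv versions. In \cite[Theorem 1.1]{CJ2} the class $\Ginv$ is misprinted as $\mathscr G_{fin}$.} It constructs a holonomy along the powers of each (SDT) element (Lemma 3.1 there), compares these holonomies in pairs (Lemmas 4.1 and 4.3), and solves \eqref{e:goal} for each such element (Lemmas 4.4 and 4.5). It then matches the solutions on the subgroup that these elements generate (Lemma 4.6), shows that this subgroup is normal (Lemma 2.7), and passes to $G$ by a mixing argument (Lemma 4.7). Several of these steps rest on proofs in \cite{CJ1}.

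We show instead that, for homoclinic points $x$ and $y$, the limit
\[
\beta(x,y)=\lim_{g\to\infty}c(g,x)^{-1}c(g,y)
\]
exists over the whole group. Such a limit is unchanged when $g$ is translated, so $\beta$ is equivariant under all of $G$ from the start. Specification for one element gives a continuous map $b$ with $\beta(x,y)=b(x)b(y)^{-1}$, and equivariance then becomes \eqref{e:goal}. There are no holonomies to compare and no solutions to match, and neither the normal subgroup nor the mixing argument is needed.

The closest precedent is Cohen's proof \cite{Cohen} for full shifts and discrete targets. There the expression above, with $y$ a fixed point, is constant for large $g$, and its value defines the transfer map. The idea of letting $g$ go to infinity in any way is taken from that paper. The subshifts in Theorem \ref{t:main} are not assumed to have a fixed point, or even a $G$-invariant homoclinic class, and Lemma \ref{l:untwist} is the step that deals with this. Our Lemma \ref{l:div} is a case of an observation of Levcovitz on Floyd boundaries \cite[Proposition 2.1]{Lev}, and its estimate also appears in \cite[Lemma 4.1]{CJ2}. Our Lemma \ref{l:extend} is Schmidt's gluing argument \cite{Schmidt}, in the form used in \cite[Lemmas 4.4 and 4.5]{CJ2}. All of these lemmas are proved in full below.

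Condition (1) enters only through a convergence property of $G$, which we call (F) (Definition \ref{d:F}). For full shifts, this property is both necessary and sufficient.

\begin{thm}\label{t:full}
A finitely generated infinite group belongs to $\cG_H$ if and only if it has property (F).
\end{thm}

\begin{cor}\label{c:examples}
Let $G$ be infinite and finitely generated.
\begin{enumerate}
\item If $G$ has sub-exponential divergence, then $G\in\cG_H$.
\item If $G$ has one end and no non-abelian free subgroup, then $G\in\cG_H$.
\item If $G$ is the fundamental group of a closed hyperbolic surface, then $G\notin\cG_H$.
\end{enumerate}
\end{cor}

Part (1) is \cite[Corollary 1.2]{CJ2} without the assumption of an undistorted element. Part (3) disproves the expectation, stated in the introduction of \cite{CJ2}, that $\cG_H$ contains every non-torsion group with one end.

Section \ref{s:prelim} treats divergence and distortion. Section \ref{s:cocycles} constructs $\beta$ and recalls specification. Theorem \ref{t:main} is proved in Section \ref{s:proof}. Section \ref{s:full}, on which that proof does not depend, contains the proofs of Theorem \ref{t:full} and Corollary \ref{c:examples}.

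\section{Preliminaries}\label{s:prelim}

From now on, $G$ is an infinite group with a finite symmetric generating set $S$. We write $|g|$ for the word length and put $B(n)=\{g\in G:|g|\le n\}$. The notation $g\to\infty$ means $|g|\to\infty$. The edges of the Cayley graph are the pairs $\{g,sg\}$ with $s\in S$. Inversion identifies this graph with the one whose edges are $\{g,gs\}$, so the convention does not affect divergence.

\subsection{Divergence functions and limits at infinity}

Let $\Div(n)\in[0,\infty]$ be the least number with the following property. Whenever $p,q$ are points of the Cayley graph at distance at most $n$ and $z\notin\{p,q\}$, some path of length at most $\Div(n)$ joins $p$ to $q$ outside the ball of radius $\dist(z,\{p,q\})/2-2$ about $z$. We say that $G$ has \emph{sub-exponential divergence} if $\Div(n)r^n\to0$ for every $0<r<1$.

\begin{definition}\label{d:F}
The group $G$ has \emph{property (F)} if $\lim_{g\to\infty}u(g)$ exists for every map $u$ from $G$ to a complete metric space that satisfies
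\begin{equation}\label{e:decay}
d(u(sg),u(g))\le Kr^{|g|}\qquad(s\in S,\ g\in G)
\end{equation}
for some $K>0$ and $0<r<1$.
\end{definition}

Since $K$ may be enlarged, it is enough to check \eqref{e:decay} for large $|g|$.

\begin{lem}\label{l:div}
Sub-exponential divergence implies property (F).
\end{lem}

\begin{proof}
Let $u$ satisfy \eqref{e:decay}, and let $|g|=n$ and $|h|\in\{n,n+1\}$ with $n$ large. Taking $z=e$, we can join $g$ to $h$ by a path of at most $\Div(2n+1)$ edges whose vertices have word length at least $n/2-2$. Since $\Div(2n+1)=O(r^{-n/4})$,
\[
d(u(g),u(h))\le K\Div(2n+1)\,r^{n/2-2}=O(r^{n/4}).
\]
Choose elements $g_n$ with $|g_n|=n$. The estimate shows that $(u(g_n))$ is a Cauchy sequence, and that $d(u(g),u(g_{|g|}))\to0$ as $g\to\infty$.
\end{proof}

\subsection{(SDT) elements and undistorted elements}

For $a\in G$ of infinite order and $t\ge0$, put
\[
\rho_a(t)=\min\{|a^n|:n\in\Z,\ |n|\ge t\},\qquad
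\rho_a^{-1}(t)=\sup\{\lambda\ge0:\rho_a(\lambda)\le t\}.
\]
Following \cite{CJ2}, we call $a$ an \emph{(SDT) element} if $\sum_{k\ge0}r^{\rho_a(k)}<\infty$ for every $0<r<1$. We call $a$ \emph{undistorted} if $\tau=\lim_n|a^n|/n=\inf_{n\ge1}|a^n|/n$ is positive. In that case
\begin{equation}\label{e:undist}
\rho_a(t)\ge\tau t\quad\text{and}\quad\rho_a^{-1}(t)\le t/\tau .
\end{equation}
In particular, undistorted elements are (SDT) elements.

\section{H\"older continuous cocycles, holonomy and specification for shifts}\label{s:cocycles}

\subsection{H\"older continuous cocycles and the holonomy at infinity}

Fix $H\in\Ginv$ and a compatible bi-invariant metric $d$ on $H$. Every such metric on a Polish group is complete \cite{Klee}. We write $\|h\|=d(h,e)$, so that
\[
d(h,k)=\|h^{-1}k\|=\|hk^{-1}\|\quad\text{and}\quad\|hk\|\le\|h\|+\|k\|.
\]

The group $G$ acts on $A^G$ by $(gx)_h=x_{g^{-1}h}$, and a \emph{subshift} is a closed invariant subset $X$. A map $f:X\to H$ is \emph{H\"older continuous}, with constants $C>0$ and $0<r<1$, if $d(f(x),f(y))\le Cr^n$ whenever $n\ge0$ and $x,y$ agree on $B(n)$. Finitely many such maps admit common constants. A \emph{H\"older continuous cocycle} is a map $c:G\times X\to H$ such that $c(hg,x)=c(h,gx)c(g,x)$ and each $c(g,\cdot)$ is H\"older continuous.

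The \emph{homoclinic equivalence relation} $\Delta_X$ consists of the pairs in $X\times X$ that differ in finitely many coordinates. It is $G$-invariant, so $G$ permutes its classes. By the triangle inequality,
\begin{equation}\label{e:hom}
x=y\text{ outside }B(m)\quad\Longrightarrow\quad gx=gy\text{ on }B(|g|-m-1).
\end{equation}

Given a H\"older continuous cocycle $c$, put $\beta_g(x,y)=c(g,x)^{-1}c(g,y)$. The cocycle identity gives $\beta_e(x,y)=e$ and
\begin{equation}\label{e:shift}
\beta_{hg}(x,y)=c(g,x)^{-1}\beta_h(gx,gy)\,c(g,y).
\end{equation}
Since $d$ is bi-invariant, it follows that
\begin{equation}\label{e:step}
d\big(\beta_{hg}(x,y),\beta_g(x,y)\big)=\|\beta_h(gx,gy)\|=d\big(c(h,gx),c(h,gy)\big).
\end{equation}

\begin{lem}\label{l:hol}
If $G$ has property (F), then $\beta(x,y)=\lim_{g\to\infty}\beta_g(x,y)$ exists for all $(x,y)\in\Delta_X$. For $x,y,z$ in one homoclinic class and all $g\in G$,
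\begin{align}
\beta(x,z)&=\beta(x,y)\beta(y,z),\label{e:chain}\\
\beta(x,y)&=c(g,x)^{-1}\beta(gx,gy)\,c(g,y).\label{e:equiv}
\end{align}
\end{lem}

\begin{proof}
Let $x=y$ outside $B(m)$, and let $C,r$ be H\"older constants for the maps $c(s,\cdot)$, $s\in S$. For $h\in S$ and $|g|>m$, the quantity \eqref{e:step} is at most $Cr^{|g|-m-1}$, by \eqref{e:hom}. Thus $u(g)=\beta_g(x,y)$ satisfies \eqref{e:decay} and has a limit. Identity \eqref{e:chain} holds because it holds for each $\beta_g$. To get \eqref{e:equiv}, let $h\to\infty$ in \eqref{e:shift}.
\end{proof}

\subsection{Specification for shifts}

For $a\in G$ of infinite order and $R\ge0$, define the two cones
\[
P^{\pm}(R)=\bigcup_{k\ge0}a^{\pm k}B\big(\lfloor\rho_a(k)/4\rfloor+R\big).
\]

\begin{definition}[{\cite[Definition 3.2]{CJ2}}]\label{d:spec}
A homoclinic class $D\subseteq X$ has \emph{strong $a$-specification} if $D\cap a^{-1}D$ is dense in $X$ and there are $s'\ge1$ and $t'\ge0$ such that the following holds for every $R\geq 0$. If $x,x'\in D$ agree on $B(N(R))$, where
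\[
N(R)=\lceil s'|a|\rho_a^{-1}(4R)+2R+t'\rceil,
\]
then some $y\in D$ agrees with $x$ on $P^+(R)$ and with $x'$ on $P^-(R)$. The relation $\Delta_X$ has \emph{strong $a$-specification} if one of its classes does.
\end{definition}

Such a class $D$ is dense. It also satisfies $aD=D$, since $D$ and $a^{-1}D$ are equivalence classes that meet.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In the next two lemmas, $G$ has property (F), the cocycle $c:G\times X\to H$ is H\"older continuous, and $\beta$ is given by Lemma \ref{l:hol}.

\begin{lem}\label{l:extend}
Let $a$ be an (SDT) element and $D$ a class with strong $a$-specification. Then there is a continuous map $b:X\to H$ such that
\begin{equation}\label{e:split}
\beta(x,y)=b(x)b(y)^{-1}
\end{equation}
for all $x,y\in D$. If $a$ is undistorted, then $b$ is H\"older continuous.
\end{lem}

\begin{proof}
Fix $\bar x\in D$ and put $b(x)=\beta(x,\bar x)$ for $x\in D$. Then \eqref{e:split} follows from \eqref{e:chain}. Let $C,r$ be H\"older constants for $c(a,\cdot)$ and $c(a^{-1},\cdot)$. The number $M=C\sum_{k\ge0}r^{\lfloor\rho_a(k)/4\rfloor}$ is finite, by the (SDT) condition for $r^{1/4}$.

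Let $R\ge1$ be an integer, let $x,x'\in D$ agree on $B(N(R))$, and take $y$ as in Definition \ref{d:spec}. For $k\geq0$, the points $a^{-k}x$ and $a^{-k}y$ agree on $B(\lfloor\rho_a(k)/4\rfloor+R)$. Since $\beta(x,y)=\lim_k\beta_{a^{-k}}(x,y)$, summing \eqref{e:step} gives
\[
\|\beta(x,y)\|\le\sum_{k\ge0}d\big(c(a^{-1},a^{-k}x),c(a^{-1},a^{-k}y)\big)\le Mr^R.
\]
The same sum along the sequence $a^k$ gives $\|\beta(y,x')\|\le Mr^R$. Hence
\begin{equation}\label{e:modulus}
d(b(x),b(x'))=\|\beta(x,y)\beta(y,x')\|\le2Mr^R .
\end{equation}
So $b$ is uniformly continuous on the dense set $D$, and it extends continuously to $X$. By density, $d(b(x),b(x'))\le2Mr^R$ for all $x,x'\in X$ that agree on $B(N(R))$.

If $a$ is undistorted, then by \eqref{e:undist} there is $L\geq1$ with $N(R)\le LR$ for all $R\ge1$. If $x,x'$ agree on $B(n)$ with $n\ge L$, the choice $R=\lfloor n/L\rfloor$ gives $d(b(x),b(x'))\le2Mr^{n/L-1}$. As $b$ is also bounded, it is H\"older continuous.
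\end{proof}

\begin{lem}\label{l:untwist}
Let $D$ be a dense homoclinic class whose stabilizer $\Gamma=\{g\in G:gD=D\}$ is infinite. If $b:X\to H$ is continuous and satisfies \eqref{e:split} on $D$, then \eqref{e:goal} holds for some homomorphism $\phi:G\to H$.
\end{lem}

\begin{proof}
A cocycle that does not depend on $x$ is a homomorphism. So we must show that $b(gx)^{-1}c(g,x)b(x)$ does not depend on $x$, or equivalently that
\begin{equation}\label{e:star}
b(x)b(y)^{-1}=c(g,x)^{-1}\,b(gx)b(gy)^{-1}\,c(g,y)\qquad(x,y\in X)
\end{equation}
for every $g\in G$. By continuity, it suffices to check this for $x,y\in D$.

For $g\in\Gamma$, equation \eqref{e:star} follows from \eqref{e:equiv} and \eqref{e:split}. By bi-invariance, \eqref{e:star} implies
\begin{equation}\label{e:error}
d\big(b(x)b(y)^{-1},\beta_g(x,y)\big)=d\big(b(gx),b(gy)\big)\qquad(x,y\in X).
\end{equation}
Take any $(x,y)\in\Delta_X$ and let $g\to\infty$ in $\Gamma$. The right side tends to $0$, by \eqref{e:hom} and the uniform continuity of $b$. Thus \eqref{e:split} holds on every homoclinic class. In particular it holds on $gD$ for every $g\in G$, and now \eqref{e:equiv} gives \eqref{e:star} for every $g\in G$.
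\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:div}, $G$ has property (F). Choose an (SDT) element $a$, undistorted if $G$ has such an element, and a class $D$ with strong $a$-specification. Lemma \ref{l:extend} provides a map $b$ of the required regularity. The class $D$ is dense and its stabilizer contains the infinite group $\langle a\rangle$, so Lemma \ref{l:untwist} gives \eqref{e:goal}.
\end{proof}

\begin{remark}
The proof shows that conditions (1)--(3) may be weakened to property (F) and strong $a$-specification for a single (SDT) element $a$. The transfer map is H\"older continuous if this element is undistorted.
\end{remark}

\section{Groups in $\cG_H$, examples and remarks}\label{s:full}

For a full shift, the powers of $a$ can be replaced by a geodesic line, as in \cite{Cohen}. The Cayley graph contains a line $(g_k)_{k\in\Z}$ with $g_0=e$ and $|g_jg_k^{-1}|=|j-k|$. To find one, translate longer and longer geodesic segments so that their midpoints are at $e$, and pass to a pointwise convergent subsequence.

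\begin{proof}[Proof of Theorem \ref{t:full}, sufficiency]
Suppose that $G$ has property (F), and let $c:G\times A^G\to H$ be a H\"older continuous cocycle. The homoclinic class $D$ of a constant configuration $\bar x$ is dense and $G$-invariant. For an integer $R\ge1$, put
\[
Q^\pm=\bigcup_{k\ge0}g_{\pm k}^{-1}B(\lfloor k/2\rfloor+R).
\]
If $h\in Q^+\cap Q^-$, then $|g_jh|\le j/2+R$ and $|g_{-k}h|\le k/2+R$ for some $j,k\ge0$. Hence $j+k\le(j+k)/2+2R$, so $j\le4R$ and $|h|\le j+j/2+R\le7R$.

Let $x,x'\in D$ agree on $B(7R)$, and let $y\in D$ equal $x$ on $Q^+$ and $x'$ elsewhere. Then $y$ agrees with $x'$ on $Q^-$. Let $C,r$ be H\"older constants for the maps $c(s,\cdot)$, $s\in S$. Summing \eqref{e:step} along each half of the line gives
\[
\|\beta(x,x')\|\le\|\beta(x,y)\|+\|\beta(y,x')\|\le2C\sum_{k\ge0}r^{\lfloor k/2\rfloor+R}=\frac{4C}{1-r}\,r^R.
\]
This is an estimate of the form \eqref{e:modulus}, with $7R$ in place of $N(R)$. As in Lemma \ref{l:extend}, the map $b=\beta(\cdot,\bar x)$ extends to a H\"older continuous map on $A^G$. Lemma \ref{l:untwist} now gives \eqref{e:goal}.
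\end{proof}

For the converse we build a cocycle from a function satisfying \eqref{e:decay}, much as \cite{CJ1} builds one from the ends of a group. Let $G$ act on $\R^G$ by the shift, and give $\R^G\rtimes G$ the product $(f,g)(f',g')=(f+gf',gg')$. Our target is the subgroup $H=c_0(G)\rtimes G$, where $c_0(G)$ consists of the functions vanishing at infinity. Put
\[
d\big((f,g),(f',g')\big)=
\begin{cases}
\min\{1,\|f-f'\|_\infty\}&\text{if }g=g',\\
1&\text{otherwise}.
\end{cases}
\]
This metric is complete and separable. It is bi-invariant because $G$ acts on $c_0(G)$ by linear isometries. Thus $H\in\Ginv$. Similar semidirect products, with a Hilbert space in place of $c_0(G)$, are studied in \cite{AMTT}.

\begin{proof}[Proof of Theorem \ref{t:full}, necessity]
Let $G\in\cG_H$, and first let $u:G\to\R$ satisfy \eqref{e:decay}. Regard $X=\{0,1\}^G$ as a subset of $\R^G$, write a dot for the pointwise product, and define
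\[
c(g,x)=(u\cdot gx,e)\,(0,g)\,(u\cdot x,e)^{-1}=\big((u-gu)\cdot gx,\ g\big).
\]
The first expression shows that $c$ is a cocycle into $\R^G\rtimes G$. Summing \eqref{e:decay} along a path of length $|g|$ from $h$ to $g^{-1}h$ gives
\[
|(u-gu)(h)|\le K|g|\,r^{|h|-|g|}.
\]
So $c$ takes values in $H$. If $x,y$ agree on $B(n)$, then $gx,gy$ agree on $B(n-|g|)$, and hence $d(c(g,x),c(g,y))\le K|g|r^{n-2|g|}$. Thus $c$ is H\"older continuous.

Since $G\in\cG_H$, equation \eqref{e:goal} holds with a continuous $b$. Then \eqref{e:star} and \eqref{e:error} hold for all $g\in G$. By \eqref{e:hom}, $\beta_g(x,y)$ therefore converges as $g\to\infty$ for each homoclinic pair. Let $\delta_g$ be the indicator function of $\{g\}$. For the pair $(0,\delta_e)$ we have
\[
\beta_g(0,\delta_e)=(0,g)^{-1}\big((u(g)-u(e))\delta_g,\ g\big)=\big((u(g)-u(e))\delta_e,\ e\big).
\]
So $u(g)$ converges as $g\to\infty$.

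Now let $u$ satisfy \eqref{e:decay} with values in any complete metric space. Along our geodesic line, $(u(g_k))_{k\ge0}$ is a Cauchy sequence; call its limit $p$. The real function $g\mapsto d(u(g),p)$ satisfies \eqref{e:decay}, so it has a limit at infinity, and this limit must be $0$.
\end{proof}

Property (F) is named after Floyd's compactification \cite{Floyd}. Fix $0<r<1$ and give each edge $\{g,sg\}$ the length $r^{\min(|g|,|sg|)}$. In the resulting path metric, every element is within $r^n/(1-r)$ of $B(n)$, so the completion of $G$ is compact. The added points form the \emph{Floyd boundary} $\partial_rG$. The maps satisfying \eqref{e:decay} for this $r$ and some $K$ are exactly the Lipschitz maps for this metric. They extend to the completion, and the inclusion of $G$ in its completion is one of them. Hence $G$ has property (F) if and only if $\partial_rG$ is a single point for every $0<r<1$.

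\begin{proof}[Proof of Corollary \ref{c:examples}]
By Theorem \ref{t:full}, we need only decide whether $G$ has property (F). Part (1) is then Lemma \ref{l:div}.

(2) Karlsson \cite{Karlsson} proved that a finitely generated group with a Floyd boundary of at least three points contains a non-abelian free subgroup. So $\partial_rG$ has one or two points. Suppose it has two, at distance $3\varepsilon$. Their $\varepsilon$-neighbourhoods meet $G$ in two disjoint infinite sets, which by compactness cover all but finitely many elements. An edge between these sets has length at least $\varepsilon$, and only finitely many edges are that long. Thus $G$ has more than one end, a contradiction.

(3) Let $G$ act on the Poincar\'e disc by deck transformations, and put $u(g)=g^{-1}(0)\in\mathbb C$. The hyperbolic distance from $u(g)$ to $u(sg)$ is bounded independently of $g\in G$ and $s\in S$. By the \v Svarc--Milnor lemma, the hyperbolic distance from $0$ to $u(g)$ is at least $\lambda|g|-\mu$ for some $\lambda,\mu>0$. At hyperbolic distance $t$ from $0$, the Euclidean length element is at most $2\exp(-t)$ times the hyperbolic one. Hence $u$ satisfies \eqref{e:decay} for the Euclidean metric on $\mathbb C$, with $r=\exp(-\lambda)$. Since the action is cocompact, the orbit of $0$ accumulates at every point of the unit circle. So $u$ has no limit at infinity.
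\end{proof}

The target $c_0(G)\rtimes G$ is not locally compact, while by \cite{Cohen} no discrete target can serve the same purpose when $G$ has one end. We do not know what happens between these cases.

\begin{question}
Let $G$ be a finitely generated group with one end. Is every H\"older continuous cocycle of a full shift of $G$, with values in $\R$ or in a compact metrizable group, cohomologous to a homomorphism through a continuous transfer map?
\end{question}

\end{document}
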